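# Local entropy and universal nonextensivity of undirected network ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the entropy of an undirected network ensemble is shared among its nodes and how it grows when nodes are added, for arbitrary degree sequences. The microcanonical entropy of binary networks equals a sum of explicit local entropies, with an error bounded by a constant per node. This error vanishes per node whenever almost all canonical degree variances diverge. As a consequence, we obtain a necessary and sufficient criterion for ensemble equivalence. We also prove that binary and weighted ensembles, canonical and microcanonical, are nonextensive for every realizable constraint. In particular, joining $r$ copies of a binary system with $L$ links creates an excess microcanonical entropy of at least $L\ln r!$. No sparsity or homogeneity is assumed.

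## I. Introduction

Statistical physics describes a complex network by the ensemble of all networks that share some of its properties [1,2]. The most common constraint is the degree of each node, or its strength when links carry weights. The microcanonical ensemble imposes the constraint exactly, and the canonical ensemble imposes it on average.

In ordinary matter the entropy is extensive. Each free Ising spin carries a local entropy $\ln 2$, however many other spins are present, so $r$ copies of a system have $r$ times its entropy. Nodes behave differently, because new nodes offer new partners to the old ones.

Zhang and Li [3] used this observation to establish nonextensivity in binary and weighted ensembles. They assigned a local entropy to each node and showed that it changes when a node is added. Their calculation constrains only the row sums of the adjacency matrix, so it describes directed networks whose nodes choose their links independently. In an undirected network every link must satisfy two constraints at once, and the microcanonical count does not factorize.

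That count is known asymptotically for sparse degree sequences [4,5], for nearly regular ones [6], and for dense ones whose link probabilities stay away from 0 and 1 [7]. Squartini and Garlaschelli [8] proposed that the gap $S_{\rm can}-S_{\rm mic}$ is in general asymptotic to $\frac12\ln\det(2\pi Q)$, where $Q$ is the covariance matrix of the constraints. Garlaschelli, den Hollander and Roccaverde [9] proved this in three regimes and left mixed regimes open.

For arbitrary degree sequences with $n$ nodes and $L$ links, Mehrdad [10] recently bounded the gap by $O(n\ln n\,\ln(2+L/n))$. He conjectured that the factor $\ln n$ can be removed, and reported a bound in terms of the degree variances in the sparse range. A very recent preprint [11] studies related counts through permanents and hafnians. We know it only in part and do not use it. It may overlap with Lemma 2 below.

Our main result (Theorem 1) determines the gap for every degree sequence:

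$$S_{\rm can}-S_{\rm mic}=\frac12\sum_{i=1}^n\ln(1+2\pi\sigma_i^2)+O(n\kappa^{1/5}),\qquad \kappa=\frac1n\sum_{i=1}^n\frac1{1+\sigma_i}\le1 .$$

Here $\sigma_i^2$ is the canonical variance of the degree of node $i$. This proves the main conjecture of [10] and a regularized form of the formula of [8]. It also extends the decomposition into local entropies of [3] to undirected networks.

We further prove the following lower bounds on the excess entropy created by joining $r$ copies of any system. In the weighted case $w_i$ denotes the strength of node $i$.

| | canonical | microcanonical |
|---|---|---|
| binary | $rL\ln r$ | $L\ln r!$ |
| weighted | $\frac r2\sum_i w_i\ln\frac{w_i+r}{w_i+1}$ | $\frac n2\ln r!$ |

For a fixed sequence and $r\to\infty$, growth of order $r\ln r$ follows from classical enumeration [4]. The bounds above hold for every $r$ and every sequence.

Section II specifies how nodes are added. Section III treats the canonical ensembles, Section IV the microcanonical ones, and Section V concludes.

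## II. Addition of nodes to network ensembles

Networks are labelled, undirected and loopless. Binary networks have degrees $k=(k_1,\dots,k_n)$ and $L=\frac12\sum_ik_i$ links. Weighted networks have nonnegative integer weights and strengths $w=(w_1,\dots,w_n)$. We assume that the constraints are realizable and that no node is isolated. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line.

Reference [3] adds a node in two ways. The first keeps the old links and therefore changes some old degrees. The second keeps the old degrees and rewires the links.

For undirected networks the second way need not increase the entropy. If $n$ is even and all degrees equal 1, there are $(n-1)!!$ networks. After a node of degree $n$ is added, only the star remains, and the entropy is zero in both ensembles. A general statement must therefore control the composition of what is added.

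We keep the old constraints and add whole copies of the system. Let $k^{(r)}$ be the sequence on the nodes $(i,a)$, $1\le i\le n$, $1\le a\le r$, in which $(i,a)$ has degree $k_i$. We call $a$ the *layer*, and allow links between layers. The excess entropy is

$$\Delta_rS=S(k^{(r)})-rS(k),$$

and likewise for strengths. It vanishes for free spins. We call an ensemble nonextensive if the excess per node, $\Delta_rS/(rn)$, is bounded away from zero for each $r\ge2$ and diverges as $r\to\infty$.

## III. Local entropy of canonical network ensembles

### A. Local entropy of the binary canonical ensemble

Let $h(p)=-p\ln p-(1-p)\ln(1-p)$. The canonical ensemble has independent links. Their probabilities $p_{ij}=p_{ji}\in[0,1]$, with $p_{ii}=0$, maximize $\sum_{i<j}h(p_{ij})$ subject to $\sum_jp_{ij}=k_i$. The maximum is $S_{\rm can}$. Define

$$s_i^{\rm can}=\sum_jh(p_{ij}),\qquad v_{ij}=p_{ij}(1-p_{ij}),\qquad \sigma_i^2=\sum_jv_{ij}.$$

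Each link belongs to two nodes, so $S_{\rm can}=\frac12\sum_is_i^{\rm can}$.

We recall the standard relation with the microcanonical entropy $S_{\rm mic}=\ln\Omega$, where $\Omega$ counts the networks with degrees $k$ [5,7,10]. Since $h'$ is infinite at 0 and 1, the maximizer has $p_{ij}\in\{0,1\}$ only if all feasible matrices share that entry. If $G$ has degrees $k$, then $p+t(G-p)$ is therefore feasible for small $t$ of either sign. Stationarity gives

$$\sum(G_{ij}-p_{ij})\ln\frac{p_{ij}}{1-p_{ij}}=0,$$

where the sum is over the remaining pairs. This says that $P_{\rm can}(G)=e^{-S_{\rm can}}$. Writing $K$ for the random degree vector, we obtain

$$\Lambda:=S_{\rm can}-S_{\rm mic}=-\ln P_{\rm can}(K=k)\ge0. \tag{1}$$

The gap $\Lambda$ is also the relative entropy of the two ensembles.

#### Nonextensivity of the binary canonical ensemble

**Proposition 1.** *For every $k$ and $r$, $\Delta_rS_{\rm can}\ge rL\ln r$.*

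*Proof.* For $i\ne j$, give each pair $(i,a),(j,b)$ the probability $p_{ij}/r$. This is feasible for $k^{(r)}$, so

$$\Delta_rS_{\rm can}\ge r\sum_{i<j}\big[rh(p_{ij}/r)-h(p_{ij})\big].$$

The function $rh(p/r)-h(p)$ vanishes at 0 and has derivative $\ln\frac{r-p}{1-p}\ge\ln r$. Since $\sum_{i<j}p_{ij}=L$, the claim follows. ∎

The coefficient is optimal. If all degrees equal $d$, then $S_{\rm can}=\binom n2h\big(\frac d{n-1}\big)$, and

$$\Delta_rS_{\rm can}=rL\,[\ln r+O(d/n)]. \tag{2}$$

Moreover, for any fixed $k$, concavity gives

$$S_{\rm can}(k^{(r)})\le\binom{rn}2\,h\!\left(rL\Big/\binom{rn}2\right)=rL\ln r+O_k(r). \tag{3}$$

### B. Local entropy of the weighted canonical ensemble

Here the weights are independent geometric variables. One with mean $z$ has entropy $g(z)=(1+z)\ln(1+z)-z\ln z$. The means $z_{ij}\ge0$ maximize $\sum_{i<j}g(z_{ij})$ subject to $\sum_jz_{ij}=w_i$. The local entropy is $s_i^{\rm can}=\sum_jg(z_{ij})$, and again $S_{\rm can}=\frac12\sum_is_i^{\rm can}$.

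#### Nonextensivity of the weighted canonical ensemble

**Proposition 2.** *For every $w$ and $r$,*

$$\Delta_rS_{\rm can}\ge\frac r2\sum_iw_i\ln\frac{w_i+r}{w_i+1}.$$

*Proof.* The means $z_{ij}/r$ are feasible for $w^{(r)}$. Hence $\Delta_rS_{\rm can}\ge\frac r2\sum_{i,j}\gamma(z_{ij})$, where $\gamma(z)=rg(z/r)-g(z)$. We have $\gamma(0)=0$, and $\gamma'(z)=\ln\frac{z+r}{z+1}$ is nonincreasing. As $z_{ij}\le w_i$, it follows that $\gamma(z_{ij})\ge z_{ij}\ln\frac{w_i+r}{w_i+1}$. Summing over $i$ and $j$ proves the claim. ∎

Equation (3) also holds with $g$ in place of $h$ and $\frac12\sum_iw_i$ in place of $L$. Thus this bound has the correct leading term as $r\to\infty$.

## IV. Local entropy of microcanonical network ensembles

### A. Local entropy of the binary microcanonical ensemble

In the model of [3], the local microcanonical entropy is $\ln\binom n{k_i}$. By Stirling's formula, this is the canonical local entropy minus approximately $\frac12\ln(2\pi\sigma_i^2)$. In an undirected network each link is shared by two nodes, while each constraint still belongs to one. We therefore define

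$$s_i^{\rm mic}=\tfrac12s_i^{\rm can}-\tfrac12\ln(1+2\pi\sigma_i^2).$$

**Theorem 1.** *For every realizable degree sequence,*

$$\Big|S_{\rm mic}-\sum_is_i^{\rm mic}\Big|\le Cn\kappa^{1/5},\qquad \kappa=\frac1n\sum_i\frac1{1+\sigma_i}.$$

The error is always $O(n)$. It is $o(n)$ if, for each fixed threshold, only $o(n)$ of the variances lie below it.

An error of order $n$ does occur. If all degrees equal 1, then $\Omega=(n-1)!!$ and $\Lambda=n+O(1)$, whereas $\frac12\ln(1+2\pi\sigma_i^2)\to\frac12\ln(1+2\pi)<1$.

The proof has three steps. Throughout, $D$ is the number of loopless directed networks in which node $i$ has in-degree and out-degree $k_i$. Opposite arcs are allowed, but repeated arcs are not.

#### 1. From local entropies to directed networks

**Lemma 1.** *There are numbers $J_i$ such that $\frac12\ln D\ge S_{\rm can}-\sum_iJ_i$ and*

$$J_i\le\tfrac12\ln(1+2\pi\sigma_i^2)+\frac C{1+\sigma_i}. \tag{4}$$

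*Moreover, $J_i\le C\sigma_i$ when $\sigma_i^2\le1/8$.*

*Proof.* Fix a node and drop its index. Its links $X_j$ are independent Bernoulli variables with means $p_j$ and joint law $P$. Their sum $K$ has integer mean $k$.

We need a law $\nu$ with the same marginals that is supported on $K=k$. If $\sigma=0$, take $\nu=P$. Otherwise use Sampford's sampling design [12]:

$$\nu(x)=\frac{P(x)\,U(x)\,\mathbf 1_{K=k}}Z,\qquad U=\sum_j(1-p_j)X_j,\qquad Z=\mathbb E[U\mathbf 1_{K=k}].$$

The normalization is

$$Z=\sum_jv_jP(K-X_j=k-1)=\sum_j\mathbb E[(X_j-p_j)\mathbf 1_{K\ge k}]=\tfrac12\mathbb E|K-k|>0 .$$

To check the marginals, note that $U=\sum_jp_j(1-X_j)$ on the event $K=k$. Use this expression when $X_l=1$ and the original one when $X_l=0$. In both cases the conditional expectation of $U\mathbf 1_{K=k}$ equals

$$\sum_{j\ne l}v_jP(K-X_j-X_l=k-1).$$

Hence $\mathbb E_\nu X_l=p_l$, and consequently $\mathbb E_\nu U=\sigma^2$.

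Let $J$ be the relative entropy of $\nu$ with respect to $P$. Since the marginals agree, the entropy of $\nu$ is $s^{\rm can}-J$. For $\sigma=0$ we have $J=0$. Otherwise Jensen's inequality gives

$$J=\mathbb E_\nu\ln\frac UZ\le\ln\frac{\sigma^2}Z=\ln\frac{2\sigma^2}{\mathbb E|K-k|}.$$

From $\mathbb E(K-k)^4\le\sigma^2+3\sigma^4$ and Hölder's inequality we get $\sigma^2/Z\le2\sqrt{1+3\sigma^2}$. This proves (4) for bounded $\sigma$.

For large $\sigma$ we use the mean central limit theorem [13]. It states that the Wasserstein distance between $K-k$ and a centred Gaussian of variance $\sigma^2$ is at most $\sigma^{-2}\sum_j\mathbb E|X_j-p_j|^3\le1$. Thus $\mathbb E|K-k|\ge\sigma\sqrt{2/\pi}-1$, and (4) follows.

Now let $0<\sigma^2\le1/8$, and let $x^0$ be the vector $p$ rounded to the nearest integers. Under both $P$ and $\nu$, the event $X\neq x^0$ has probability at most $\sum_j\min(p_j,1-p_j)\le2\sigma^2$. Write $\epsilon=\nu(X\ne x^0)$. The term $x^0$ contributes at most $-\ln(1-2\sigma^2)$ to $J$. By Jensen's inequality, the other terms contribute at most $\epsilon\ln\frac{\sigma^2}{\epsilon Z}\le\epsilon\ln\frac3\epsilon$. Hence $J\le C\sigma$.

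To combine the nodes, we use an inequality of Anari and Oveis Gharan [14, Theorem 1.1]. Let $f_1,f_2$ be multilinear real stable polynomials with nonnegative coefficients, and let $\alpha$ be a vector with entries in $[0,1]$. Then the scalar product of their coefficient vectors satisfies

$$\langle f_1,f_2\rangle\ge e^{-\sum_eh(\alpha_e)}\,\inf_{y>0}\frac{f_1(y)}{y^\alpha}\,\inf_{y>0}\frac{f_2(y)}{y^\alpha}.$$

Take one variable $y_{ij}$ for each ordered pair $i\ne j$, and set

$$f_1=\prod_ie_{k_i}\big((y_{ij})_{j\ne i}\big),\qquad f_2=\prod_je_{k_j}\big((y_{ij})_{i\ne j}\big),\qquad \alpha_{ij}=p_{ij}.$$

The elementary symmetric polynomials $e_k$ and their products are real stable, and $\langle f_1,f_2\rangle=D$.

The arithmetic–geometric mean inequality with weights $\nu_i$ gives

$$e_{k_i}\big((y_{ij})_j\big)\ge e^{s_i^{\rm can}-J_i}\prod_jy_{ij}^{p_{ij}}.$$

Each infimum is therefore at least $\exp(2S_{\rm can}-\sum_iJ_i)$. The prefactor equals $e^{-2S_{\rm can}}$, which proves the lemma. ∎

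#### 2. From directed to undirected networks

**Lemma 2.** *For every realizable degree sequence, $0\le\ln D-2\ln\Omega\le Cn^{7/8}\ln^2n$.*

The trail representation below, the count of trails through a node, and the parity switch in case (c) appear in [10]. The new step is to show that typically only $o(n)$ trails have odd length.

*Proof. Trail representation.* A closed trail is a closed walk without repeated links, taken up to rotation and reversal. A *pattern* consists of a graph $F$ and a set $\mathcal T$ of closed trails. The trails share no links with each other or with $F$. We require $\deg_F(i)+q_i=k_i$, where $q_i$ is the number of passages of the trails through $i$. Let $H$ be the union of the trails, and give the pattern the weight $2^{|\mathcal T|}/\prod_iq_i!$.

Given a directed network, let $F$ consist of the pairs joined in both directions. At each node, choose one of the $q_i!$ bijections between the remaining incoming and outgoing arcs. The result is a pattern with an orientation of each trail, and this correspondence is bijective. So the total weight of all patterns is $D$.

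Given an ordered pair of undirected networks, coloured red and blue, let $F$ be their intersection. At each node, choose a bijection between the remaining red and blue links. The result is a pattern whose trails are even and alternately coloured. Each even trail has two such colourings.

Let $m$ be the number of odd trails and $\mu_m$ the total weight of the patterns with that number. We have shown that

$$\mu_0=\Omega^2,\qquad\sum_m\mu_m=D.$$

The number $m$ is always even, because $|H|=2L-2|F|$. Below, expectations refer to the weights divided by $D$. Equivalently, we choose a uniform directed network and independent uniform bijections.

*Merging two odd trails.* Let $T,T'$ be distinct odd trails, of lengths $l,l'$. We merge them in one of three ways, making any choices by a fixed rule.

(a) If they share a node, traverse $T$ and then $T'$ from that node.

(b) Suppose they share no node, but a link $xy$ of $H$ joins $x\in T$ to $y\in T'$. This link lies in a third trail. Insert $T$ into that trail just before $xy$, and $T'$ just after it.

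(c) Otherwise they are disjoint and no link of $H$ joins them. Write $T=(x_s)$ and $T'=(y_s)$ as periodic sequences. The indicator of $x_sy_s\in F$ has the odd period $ll'$, so it takes equal values at some $s$ and $s+1$. In $H$, replace $x_sx_{s+1}$ and $y_sy_{s+1}$ by $x_sy_s$ and $x_{s+1}y_{s+1}$. If the latter two links were in $F$, replace them there by the former two. The two trails become one, of length $l+l'$.

In each case all $q_i$ and $\deg_F(i)$ are preserved, $m$ decreases by 2, and the weight is divided by at most 4.

The old pattern and the ordered pair $(T,T')$ can be recovered from the new pattern and a *label*. The label consists of the case, the lengths $l,l'$, and the directed link at which the new trail starts to follow $T$. In case (c), one also checks whether $x_sx_{s+1}$ now lies in $F$. There are at most $3n^6$ labels, so

$$\mu_m\le12n^6\mu_{m-2}. \tag{5}$$

*Returns.* A *return* of length $j\ge3$ is a string of $j$ distinct consecutive links of a trail, read in either direction, that ends at its starting node. We claim that the expected number of returns of length $j$ is at most $2nj$.

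Condition on the directed network, and count the returns that follow the orientation. Fix an arc $e$ of $H$ entering a node $u$, as a candidate for the penultimate arc. Reveal its $j-2$ predecessors, and suppose that these $j-1$ arcs are distinct.

At most $j-2$ values of the bijection at $u$ are now known, and the successor of $e$ is not among them. That successor is uniform among at least $\max(1,q_u-j+2)$ arcs. At most one of them leads back to the starting node. Summing over the $q_u$ choices of $e$ gives

$$\frac{q_u}{\max(1,q_u-j+2)}\le j.$$

Summing over $u$ and over the two reading directions proves the claim.

*Short odd trails.* Let $m'$ count the odd trails of length at most $\ell$, and let $R$ count the returns of length at most $2\ell$. The claim gives $\mathbb ER\le6n\ell^2$.

Merge any ordered pair of short odd trails. The directed link in the label then starts a return, of length $l$ in cases (a) and (b), and of length $l+l'$ in case (c). This return, the case and $l'$ determine the label. A given new pattern therefore admits at most $3\ell R$ such labels. It follows that

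$$\mathbb E[m'(m'-1)]\le12\ell\,\mathbb ER\le72n\ell^3,\qquad\text{so}\qquad\mathbb Em'\le C\sqrt{n\ell^3}.$$

*Long trails.* A trail of length greater than $\ell$ visits more than $\sqrt\ell$ nodes, since its links are distinct.

Condition on the directed network and on all bijections except the one at $u$. The trails through $u$ then correspond to the cycles of a uniform permutation of $q_u$ elements. Their expected number is at most $1+\ln n$. Hence the expected number of long trails is at most $n(1+\ln n)/\sqrt\ell$.

Taking $\ell=\lceil n^{1/4}\rceil$ gives $\mathbb Em\le Cn^{7/8}\ln n$. By Markov's inequality, the patterns with $m\le2\mathbb Em$ carry at least half of the total weight. Iterating (5) yields

$$D\le4\,(12n^6)^{\mathbb Em}\,\Omega^2,$$

which proves the lemma. ∎

#### 3. The opposite bound

**Lemma 3.** *For every realizable degree sequence,*

$$\Lambda\ge\tfrac12\sum_i\ln(1+2\pi\sigma_i^2)-Cn\kappa^{2/5}.$$

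The proof uses a Hubbard–Stratonovich transformation. Similar determinants control mean-field errors in [15].

*Proof.* We have $|1-p+pe^{\mathrm it}|\le e^{-p(1-p)(1-\cos t)}$. Fourier inversion in (1) therefore gives

$$e^{-\Lambda}\le\int\exp\Big[-\sum_{i<j}v_{ij}\big(1-\cos(\theta_i+\theta_j)\big)\Big]\prod_i\frac{d\theta_i}{2\pi}. \tag{6}$$

Fix $0<\delta\le1$ and set

$$a_i=\sigma_i^2+\delta,\qquad A=\operatorname{diag}(a_i),\qquad V=(v_{ij}),\qquad N=A^{-1/2}VA^{-1/2}.$$

Diagonal dominance gives $A\pm V\succeq\delta I$. Hence $I\pm N\succeq\delta A^{-1}$ and $\|N\|<1$. Write $N=N_+-N_-$ for the decomposition into positive and negative parts, and $|N|=N_++N_-$.

Put $x_i=\sqrt{a_i}\cos\theta_i$ and $y_i=\sqrt{a_i}\sin\theta_i$. The exponent in (6) equals

$$-\tfrac12\sum_i\sigma_i^2+\tfrac12x^TNx-\tfrac12y^TNy\ \le\ -\tfrac12\sum_i\sigma_i^2+\tfrac12x^TN_+x+\tfrac12y^TN_-y .$$

Let $\xi,\eta$ be independent centred Gaussian vectors with covariances $N_+,N_-$. The exponential of the last two terms is $\mathbb E\,e^{\xi\cdot x+\eta\cdot y}$.

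The angular integrals now factorize. The $i$th one is the Bessel function $I_0(\rho_i\sqrt{a_i})$, where $\rho_i^2=\xi_i^2+\eta_i^2$. Define

$$\psi(a)=\sup_{\rho\ge0}e^{-(a+\rho^2)/2}I_0(\rho\sqrt a).$$

Since $\mathbb E\,e^{(|\xi|^2+|\eta|^2)/2}=\det(I-|N|)^{-1/2}$, we obtain

$$e^{-\Lambda}\le e^{n\delta/2}\,\det(I-|N|)^{-1/2}\prod_i\psi(a_i). \tag{7}$$

*The local factors.* We use $e^{-t}I_0(t)\le\min\{1,(2\pi t)^{-1/2}e^{C/t}\}$. In particular $\psi\le1$.

Let $a\ge1$ and $\rho=\sqrt a+s$. If $s\le-\sqrt a/2$, the expression defining $\psi$ is at most $e^{-a/8}$. Otherwise it is at most

$$(2\pi a)^{-1/2}\,e^{-s^2/2+|s|/\sqrt a+C/a}.$$

Thus $\psi(a)\le(2\pi a)^{-1/2}e^{C/a}$ for $a\ge1$. Using this for $\sigma_i\ge1$, and $\psi\le1$ otherwise, we get

$$\ln\psi(a_i)\le-\tfrac12\ln(1+2\pi\sigma_i^2)+\frac C{1+\sigma_i}. \tag{8}$$

*The determinant.* On $[0,1)$ we have $-\ln(1-t)\le Ct(1-t^2)^{-1/4}$. Applying Cauchy–Schwarz to the eigenvalues gives

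$$-\ln\det(I-|N|)\le C\sqrt n\,\big(\operatorname{tr}[N^2(I-N^2)^{-1/2}]\big)^{1/2}.$$

Next,

$$(I-N^2)^{-1}=\tfrac12\big[(I-N)^{-1}+(I+N)^{-1}\big]\preceq A/\delta .$$

The square root is operator monotone, so the trace is at most

$$\delta^{-1/2}\sum_{i,j}\frac{v_{ij}^2}{a_i^{1/2}a_j}\le\delta^{-1/2}\sum_ia_i^{-3/2}\sum_jv_{ij}^2\le\delta^{-1/2}n\kappa .$$

The first inequality uses symmetry and $a_i^{-1/2}a_j^{-1}\le\frac13a_i^{-3/2}+\frac23a_j^{-3/2}$. The second uses $\sum_jv_{ij}^2\le\min(\sigma_i^4,\sigma_i^2/4)$ and $\min(\sigma,1/(4\sigma))\le1/(1+\sigma)$. Therefore

$$-\ln\det(I-|N|)\le Cn\kappa^{1/2}\delta^{-1/4}. \tag{9}$$

Insert (8) and (9) into (7), and choose $\delta=\kappa^{2/5}$. ∎

*Proof of Theorem 1.* Lemmas 1 and 2 give

$$\Lambda\le\sum_iJ_i+Cn^{9/10}\le\tfrac12\sum_i\ln(1+2\pi\sigma_i^2)+Cn\kappa+Cn^{9/10}. \tag{10}$$

Since $\sigma_i^2\le n/4$, we have $\kappa\ge1/(2\sqrt n)$, so both errors are $O(n\kappa^{1/5})$. Lemma 3 gives the opposite inequality. ∎

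#### 4. Ensemble equivalence

**Corollary 1.** *Let $Q$ be the canonical covariance matrix of the degrees, and let $\lambda=\frac1n\sum_i\ln(1+\sigma_i^2)$. Then*

$$\Lambda=\tfrac12\ln\det(I+2\pi Q)+O(n\kappa^{1/5}),\qquad c\lambda\le\frac\Lambda n\le C\big(\lambda+\sqrt\lambda+n^{-1/10}\big).$$

*Along any family of degree sequences with $n\to\infty$:*

- *the ensembles are equivalent, meaning $\Lambda/n\to0$, if and only if $\lambda\to0$;*
- *$\Lambda/n$ stays bounded if and only if $\lambda$ does;*
- *if $\lambda\to\infty$, then $\Lambda\sim n\lambda/2$.*

*Proof.* We have $Q=\operatorname{diag}(\sigma_i^2)+V$. With $\delta=1/(2\pi)$,

$$\det(I+2\pi Q)=\det(I+N)\prod_i(1+2\pi\sigma_i^2).$$

Since $\operatorname{tr}N=0$, we have $\det(I-|N|)\le\det(I+N)\le1$. The first formula follows from (9) and Theorem 1.

The upper bound on $\Lambda/n$ follows from the first inequality in (10), the two estimates of Lemma 1, and Cauchy–Schwarz.

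For the lower bound, note that each independent link affects two of the events $K_i=k_i$. Finner's generalized Hölder inequality [16] then gives $e^{-\Lambda}\le\prod_iP_{\rm can}(K_i=k_i)^{1/2}$. By Fourier inversion,

$$P_{\rm can}(K_i=k_i)\le e^{-\sigma_i^2}I_0(\sigma_i^2)\le(1+\sigma_i^2)^{-c}.$$

The last step holds because $t-\ln I_0(t)$ is positive and continuous for $t>0$, and is asymptotic to $t$ at 0 and to $\frac12\ln t$ at infinity. The three listed statements follow from these bounds and Theorem 1. ∎

#### 5. Nonextensivity of the binary microcanonical ensemble

**Theorem 2.** *For every realizable $k$ and every $r\ge2$,*

$$\Omega(k^{(r)})\ge(r!)^L\,\Omega(k)^r. \tag{11}$$

*Moreover, with $\bar k=2L/n$,*

$$\Delta_rS_{\rm mic}\ge rL\Big[\ln r-C\,\frac{\ln(1+\bar k)}{\bar k}\Big]. \tag{12}$$

A single network has $(r!)^L$ covering graphs with $r$ layers. Equation (11) says that this gain can be multiplied by the number of independent choices for all $r$ layers.

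We use the counting form of Shearer's inequality [17]. Let $\mathcal X$ be a finite set of vectors, and suppose that each coordinate lies in at least two of the index sets $B_1,\dots,B_n$. Then $|\mathcal X|^2$ is at most the product of the sizes of the projections of $\mathcal X$ onto the $B_i$.

*Proof.* Let $M=G_1+\dots+G_r$ be a sum of adjacency matrices with degrees $k$. Let $\operatorname{dec}(M)$ be the number of ordered tuples with this sum, so that $\sum_M\operatorname{dec}(M)=\Omega(k)^r$.

Such a tuple is specified by the sets $E_{ij}=E_{ji}$ of layers that contain the link $ij$. At each node $i$, we need $|E_{ij}|=M_{ij}$, and every layer must lie in exactly $k_i$ of the sets $E_{ij}$. Let $\Gamma_i$ be the number of families $(E_{ij})_j$ with these properties. Shearer's inequality gives

$$\operatorname{dec}(M)\le\prod_i\Gamma_i^{1/2}.$$

Now choose such a family separately at every node, without requiring $E_{ij}=E_{ji}$. For each $i<j$, choose a bijection from $E_{ij}$ to $E_{ji}$, and link the corresponding copies of $i$ and $j$. The result is a binary network with degrees $k^{(r)}$, from which $M$ and all the choices can be recovered. Hence

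$$\Omega(k^{(r)})\ge\sum_M\prod_i\Gamma_i\prod_{i<j}M_{ij}!\ \ge\ \sum_M\operatorname{dec}(M)\prod_i\Big(\Gamma_i\prod_jM_{ij}!\Big)^{1/2}.$$

It remains to show that $\Gamma_i\prod_jM_{ij}!\ge(r!)^{k_i}$. The number $\Gamma_i$ counts zero–one tables with $r$ rows of sum $k_i$ and column sums $M_{ij}$.

Suppose that two column sums satisfy $r>\alpha\ge\beta>0$. Fix the other columns so that $s$ rows need one further entry, $t$ rows need two, and the rest need none. The two columns then contribute

$$\binom s{\alpha-t}\,\alpha!\,\beta!=s!\,(\alpha)_t\,(\beta)_t,$$

where $(\cdot)_t$ is the falling factorial. Replacing $(\alpha,\beta)$ by $(\alpha+1,\beta-1)$ cannot increase this quantity.

The total $rk_i$ is a multiple of $r$, so repeating the replacement ends with $k_i$ full columns and all others empty. There $\Gamma_i=1$ and the product is $(r!)^{k_i}$. This proves (11).

For (12), apply Theorem 1 to $k^{(r)}$. Each variance is at most the corresponding degree, so concavity gives

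$$S_{\rm mic}(k^{(r)})\ge S_{\rm can}(k^{(r)})-\tfrac{rn}2\ln(1+2\pi\bar k)-Crn .$$

Now use Proposition 1, the bound $S_{\rm mic}(k)\le S_{\rm can}(k)$, and $n=2L/\bar k$. ∎

Both estimates have the optimal leading term. For fixed $k$, Eqs. (3) and (11) give $\Delta_rS_{\rm mic}=rL\ln r+O_k(r)$. For $d$-regular sequences with $1\ll d\ll n$, Eq. (2) and Theorem 1 give $\Delta_rS_{\rm mic}=rL[\ln r+o(1)]$ for each $r$.

### B. Nonextensivity of the weighted microcanonical ensemble

Let $\Omega(w)$ count the weighted networks with strengths $w$.

**Theorem 3.** *For every realizable $w$ and every $r$,*

$$\Omega(w^{(r)})\ge(r!)^{n/2}\,\Omega(w)^r .$$

*Proof.* Call a network with strengths $w^{(r)}$ *layered* if no link joins different layers. There are $\Omega(w)^r$ layered networks.

Let $\pi=(\pi_1,\dots,\pi_n)$ act on networks by permuting the $r$ copies of node $i$ according to $\pi_i$. This action preserves the strengths. So there are exactly $(r!)^n\Omega(w)^r$ pairs $(Y,\pi)$ for which $\pi Y$ is layered.

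Fix a network $Y$ that occurs in such a pair. Each admissible $\pi$ sends every connected component of $Y$ into a single layer, and this assignment of layers determines $\pi$.

Let $B_i$ be the set of components containing a copy of $i$. The assignment restricted to $B_i$ is determined by $\pi_i$, so it takes at most $r!$ values. Every component contains a link, and the ends of that link are copies of different nodes. Each component therefore belongs to at least two of the sets $B_i$.

By Shearer's inequality, at most $(r!)^{n/2}$ choices of $\pi$ are admissible for $Y$. Dividing the number of pairs by this bound proves the theorem. ∎

For unit strengths the weighted and binary ensembles coincide, with $L=n/2$. By (3), no bound depending only on $n$ and $r$ can have a larger leading term as $r\to\infty$.

## V. Conclusions

All four ensembles are nonextensive for every realizable constraint without isolated nodes. Doubling a system creates an excess entropy of at least a constant per node. With $r$ copies, the excess per node is at least of order $\ln r$. Replication thus gives a test of nonextensivity that holds for all undirected networks, although adding a single node can lower their entropy.

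For binary networks, the microcanonical entropy is a sum of local entropies up to a bounded error per node. Each node contributes half the entropy of its links and pays $\frac12\ln(1+2\pi\sigma_i^2)$ for its hard constraint. The same local variances decide whether the two ensembles are equivalent.

We have not proved a weighted analogue of Theorem 1, nor determined the term of order $n$ when a positive fraction of the variances stays bounded. The exponents in our error terms are not optimized. In particular, Lemma 2 does not reach the polynomial ratio between $D$ and $\Omega^2$ that is also conjectured in [10].
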